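\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Classifying the departures of Unimodular Gravity from General Relativity with cosmological perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unimodular Gravity allows matter to exchange energy with the cosmological term, but its field equations do not give the law of this exchange. We study gauge invariant scalar perturbations for general laws acting along the flow lines of a perfect fluid. For laws with finitely many variables we compute the exact small-scale growth exponent and show that only three types are well posed. In particular, a rate of exchange proportional to the density of cold matter makes perturbations grow as $\exp(Ck^{2/3})$, for either sign and any non-zero size of the coupling. For laws with arbitrary memory we bound the scale dependence of the transfer function in terms of the sound horizon. It follows that a gradual exchange with cold matter either makes the transfer function unbounded or leaves the growth of structure fixed by the expansion history alone. The classification extends to the unimodular Brans-Dicke theory, whose reported vacuum instability is shown to be absent.
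\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) ties the geometry of space-time to a conserved energy-momentum tensor. Unimodular Gravity (UG) fixes the volume element and keeps only the trace-free part of the Einstein equations, so that conservation becomes optional. If it is assumed, the cosmological constant returns as a constant of integration. If it is not, matter can exchange energy with a variable cosmological term, a process usually called diffusion \cite{jps}.

Alvarenga, Fabris and Velten \cite{afv} asked whether cosmological perturbations separate the two theories. They found agreement in vacuum. For non-conserved matter they described exponentially growing modes, obtained in Ref.~\cite{nug} for one background and one coordinate condition, and they left the gauge invariant treatment open. Following Ref.~\cite{ubd}, they also reported a vacuum instability of the unimodular Brans-Dicke theory.

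The conservative case is now understood: its perturbations are those of GR \cite{gao,basak,beng}. Its initial value problem is well posed, and sufficient conditions are known for more general matter, although they presuppose well-posed matter equations \cite{hb}. The non-conservative theory is a theory of interacting vacuum energy \cite{wands,dw}. Its general perturbed equations are known, but they close only after a diffusion law is chosen, and stability has been examined one law at a time. Examples are a cosmological term linear in the dark matter density \cite{dw}, one that depends on the expansion scalar \cite{borges}, and one that is uniform in the matter frame \cite{borges,lsv}. Meanwhile, diffusion histories are being fitted to data \cite{chav,gomez} and restricted by thermodynamics \cite{cat}.

Here the law is left unspecified, apart from acting along the flow lines of matter. We obtain a necessary and sufficient condition for the perturbations to be well posed, and the exact growth exponent when it fails. We then prove an inequality valid for arbitrary memory, and use it to decide when UG can reproduce the GR background while having different perturbations. To our knowledge these results are new. The mathematical tools are classical and are credited where they are used.

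Section II introduces the diffusion laws and Section III their backgrounds. The main results are derived in Section IV. Section V treats the Brans-Dicke extension, and Section VI contains the conclusions.

\section{Field equations and diffusion laws}

We use the signature $(+,-,-,-)$ and the conventions of Ref.~\cite{afv}. The equations of UG are
\begin{equation}
R_{\mu\nu}-\frac14 g_{\mu\nu}R=8\pi G\Big(T_{\mu\nu}-\frac14 g_{\mu\nu}T\Big),\qquad \sqrt{-g}=\xi ,
\end{equation}
with $\xi$ a fixed density. With $Q=-(R+8\pi GT)/(32\pi G)$, the first of them becomes
\begin{equation}\label{ein}
G_{\mu\nu}=8\pi G\,(T_{\mu\nu}+Qg_{\mu\nu}).
\end{equation}
Let matter be a perfect fluid with density $\rho$, pressure $p$, velocity $u^\mu$ and expansion $\theta=u^\mu{}_{;\mu}$. The source in (\ref{ein}) is then a conserved perfect fluid with density, pressure and enthalpy
\begin{equation}
\epsilon=\rho+Q,\qquad P=p-Q,\qquad W=\epsilon+P=\rho+p .
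\end{equation}
GR is the case of constant $Q$. In general one more equation is needed.

We call a \emph{finite law} a rule in which each fluid element carries finitely many scalars $X=(X^1,\dots,X^N)$, with
\begin{equation}\label{law}
u^\mu\partial_\mu X=F(X,\theta),\qquad \epsilon=\epsilon(X),\qquad P=P(X,\theta),\qquad Q=Q(X,\theta).
\end{equation}
The functions are real analytic and obey $\epsilon_XF=-\theta W$, which is the conservation of the total energy. Subscripts $X$, $\theta$, $\rho$ denote partial derivatives. This class contains the algebraic laws $Q=Q(\epsilon)$ and $Q=Q(\theta)$. It also contains the rate laws
\begin{equation}\label{rate}
u^\mu\partial_\mu Q=\Gamma(\rho,Q,\theta),\qquad X=(\rho,Q),\qquad F=(-\theta W-\Gamma,\ \Gamma),
\end{equation}
and their versions with any number of internal variables. The choice $\Gamma=\gamma\rho$, with $\gamma$ constant, is the local form of the homogeneous law suggested by wave function collapse \cite{jps,corral}. Laws with arbitrary memory will be added in Section IV\,C.

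Suppose that $Q=Q(X)$ and that $F$ is affine in $\theta$. We call the law \emph{irreversible} if $u^\mu\partial_\mu Q$ never changes sign, whatever the value of $\theta$. Either direction of the energy flow is allowed. An affine function of fixed sign is constant, so an irreversible law satisfies
\begin{equation}\label{irr}
Q_XF_\theta=0 .
\end{equation}

\section{UG and GR background solutions}

For the metric $ds^2=dt^2-a^2d\vec x^{\,2}$, with $H=\dot a/a$ and $\theta=3H$, equation (\ref{ein}) gives
\begin{equation}\label{bg}
3H^2=8\pi G\epsilon,\qquad \dot H=-4\pi GW,\qquad \dot\epsilon=-3HW .
\end{equation}
We work on a compact interval $[t_0,t_1]$ where $H>0$ and $W>0$. For a finite law the background is analytic in $t$.

The background says little about the law. Any analytic history $Q_0(t)$ is produced by the \emph{clock law}
\begin{equation}\label{clock}
u^\mu\partial_\mu\tau=1,\qquad Q=Q_0(\tau).
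\end{equation}
A non-trivial law may also leave no trace in the background. For $p=0$, the rate
\begin{equation}\label{stealth}
\Gamma=c_0^2\,\rho\,\big(\theta-\sqrt{24\pi G\epsilon}\,\big),\qquad 0<c_0<1,
\end{equation}
vanishes on every expanding solution of (\ref{bg}), and the expansion history is exactly that of $\Lambda$CDM.

\section{Perturbative analysis}

The unimodular condition requires $h\equiv h^\mu_\mu=0$. A coordinate change generated by $\zeta^\mu$ sends $h$ to $h-2\zeta^\mu{}_{;\mu}$. The time shift $\zeta^0=(2a^3)^{-1}\int a^3h\,dt$ therefore makes any perturbation traceless. Moreover, two traceless perturbations related by a coordinate change are related by a transverse one. Hence the condition places no restriction on gauge invariant quantities, in agreement with Ref.~\cite{beng}.

Imposing $h=0$ together with $h_{0\mu}=0$, as in Refs.~\cite{afv,nug}, is more than a choice of gauge. These conditions give $\delta R_{00}=0$, while (\ref{ein}) gives $\delta R_{00}=4\pi G(\delta\epsilon+3\delta P)$. They thus impose $\delta P=-\delta\epsilon/3$, which is the origin of the factor $e^{k\eta/\sqrt3}$ found there, $\eta$ being the conformal time. The covariant law $R=\mbox{constant}$ \cite{daouda} has the same background but gives $\delta P=+\delta\epsilon/3$. The growth depends on the law, and we now determine this dependence.

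\subsection{The gauge invariant equations}

Consider a scalar mode with wavenumber $k\neq0$. There is no anisotropic stress, so the two Bardeen potentials have a common value $\Phi$. In terms of the gauge invariant variables of Ref.~\cite{mfb}, with $u_i=\partial_iv$, equation (\ref{ein}) reads
\begin{eqnarray}
-\frac{k^2}{a^2}\Phi-3H(\dot\Phi+H\Phi)&=&4\pi G\,\delta\epsilon,\label{e1}\\
\dot\Phi+H\Phi&=&4\pi G\,Wv,\label{e2}\\
\ddot\Phi+4H\dot\Phi+(2\dot H+3H^2)\Phi&=&4\pi G\,\delta P.\label{e3}
\end{eqnarray}
For a scalar $S$, let $\hat S=\delta S-\dot Sv$ be its perturbation in the rest frame of the fluid \cite{bardeen}. Insert (\ref{e2}) in (\ref{e1}), and subtract the derivative of (\ref{e2}) from (\ref{e3}). Using (\ref{bg}), we find
\begin{equation}\label{euler}
k^2\Phi=-4\pi Ga^2\hat\epsilon,\qquad \dot v=\Phi+x_0,\qquad x_0\equiv\hat P/W .
\end{equation}
Since $u^0=1-\Phi$, the second relation implies
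\begin{equation}\label{id}
\widehat{u^\mu\partial_\mu S}=\dot{\hat S}+\dot S\,x_0 .
\end{equation}
Also $\delta\theta=k^2v/a^2-3(\dot\Phi+H\Phi)$, so that $\hat\theta=k^2v/a^2$ by (\ref{e2}). Eliminating $\Phi$ and $v$, we are left with
\begin{equation}\label{sys}
\dot{\hat\epsilon}+3H\hat\epsilon=-W\hat\theta,\qquad
\dot{\hat\theta}+2H\hat\theta+4\pi G\hat\epsilon=\frac{k^2}{a^2}x_0 .
\end{equation}
The steps can be reversed, so every solution of (\ref{sys}) gives a solution of (\ref{e1})--(\ref{e3}). With $D=a^3\hat\epsilon$, the system is equivalent to
\begin{equation}\label{master}
\frac{d}{dt}\Big(\frac{\dot D}{aW}\Big)-\frac{4\pi G}{a}D=-k^2\frac{\hat P}{W}.
\end{equation}
These equations are exact at all scales.

\subsection{Finite laws: growth at small scales}

By (\ref{id}), the linearization of (\ref{law}) is
\begin{equation}\label{lin}
\dot{\hat X}=A\hat X+b\,\hat\theta,\qquad x_0=\ell_0\hat X+\beta_1\hat\theta,
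\end{equation}
where
\begin{equation}
\ell_0=P_X/W,\qquad \beta_1=P_\theta/W,\qquad A=F_X-F\ell_0,\qquad b=F_\theta-\beta_1F .
\end{equation}
Here $\ell_0$ is a row, while $F$ and $b$ are columns. Because $\epsilon_XF=-\theta W$, the first equation in (\ref{sys}) follows from (\ref{lin}). The second one closes the system for $(\hat X,\hat\theta)$.

Let ${\cal A}(k)$ be the norm of the linear map taking $(\hat X,\hat\theta)$ from $t_0$ to $t_1$. We call the evolution \emph{well posed} if ${\cal A}(k)$ is bounded by a power of $k$ as $k\to\infty$. This is a weak requirement. When it fails, no Sobolev norm of the data controls any Sobolev norm of the solution.

Define recursively the background functions
\begin{equation}\label{beta}
\ell_{j+1}=\dot\ell_j+\ell_jA,\qquad \beta_{j+2}=\ell_jb,\qquad j\ge0 .
\end{equation}
The \emph{index} $n$ of the law, on the given background, is the smallest integer for which $\beta_n$ is not identically zero. It is a version of the relative degree used in control theory \cite{isidori}.

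Suppose first that $n=\infty$, and let $U(t,s)$ be the propagator of $\dot{\hat X}=A\hat X$. The $j$th derivative in $t$ of the analytic function $\ell_0(t)U(t,s)b(s)$, taken at $t=s$, is $\beta_{j+2}(s)=0$. This function therefore vanishes, and $x_0(t)=\ell_0(t)U(t,t_0)\hat X(t_0)$. The only term containing $k$ in (\ref{sys}) is then a prescribed source, so ${\cal A}(k)=O(k^2)$.

Now let $n$ be finite. The zeros of $\beta_n$ are isolated, and we take an interval $[t_0,t_1]$ that contains none. From here on $k$ is large and all constants are independent of $k$. Put $x_j=\ell_j\hat X+\beta_{j+1}\hat\theta$ for $0\le j\le n-1$. Only the last of these contains $\hat\theta$, so (\ref{sys}) and (\ref{lin}) give
\begin{equation}\label{chain}
\dot x_j=x_{j+1}\quad(j<n-1),\qquad
\dot x_{n-1}=k^2\frac{\beta_n}{a^2}x_0+O(|\hat X|+|\hat\theta|).
\end{equation}
Let $\lambda=k^{2/n}$, and let $s_1(t),\dots,s_n(t)$ be the roots of $s^n=\beta_n/a^2$. They are smooth and distinct. Hence the Vandermonde relations
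\begin{equation}
y_j\equiv\lambda^{n-1-j}x_j=\sum_{m=1}^n s_m^{\,j}z_m
\end{equation}
define new variables $z_m$. Set $Z=(z_1,\dots,z_n,\hat X)$. Since $\hat\theta=(y_{n-1}-\ell_{n-1}\hat X)/\beta_n$, we have
\begin{equation}\label{norms}
C^{-1}|(\hat X,\hat\theta)|\le|Z|\le C\lambda^{n-1}|(\hat X,\hat\theta)| .
\end{equation}
Equations (\ref{chain}) become $\dot y_j=\lambda y_{j+1}$ and $\dot y_{n-1}=\lambda(\beta_n/a^2)y_0+O(|Z|)$. Therefore
\begin{equation}\label{diag}
\dot z_m=\lambda s_mz_m+O(|Z|),\qquad \dot{\hat X}=O(|Z|).
\end{equation}
The largest of the numbers $0,{\rm Re}\,s_1,\dots,{\rm Re}\,s_n$ is
\begin{equation}\label{kappa}
\sigma=\kappa\Big|\frac{\beta_n}{a^2}\Big|^{1/n},\qquad
\kappa=\begin{cases}1,&\beta_n>0,\\ \max\{0,\cos(\pi/n)\},&\beta_n<0.\end{cases}
\end{equation}
Gronwall's inequality applied to (\ref{diag}) gives the upper bound
\begin{equation}\label{upper}
|Z(t)|\le C\exp\Big(\lambda\int_{t_0}^t\sigma\,dt'\Big)|Z(t_0)| .
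\end{equation}

For $\kappa>0$ this rate is attained. We show it by an energy argument of the kind used for hyperbolic equations \cite{mizohata}. Let $Z_+$ collect the $z_m$ with ${\rm Re}\,s_m=\sigma$, and let $Z_-$ collect all other components of $Z$. The arguments of the roots are constant in time. Thus there are constants $g>0$ and $E$ such that, almost everywhere,
\begin{equation}\label{cone}
\begin{aligned}
\frac{d}{dt}|Z_+|&\ge\lambda\sigma|Z_+|-E\,(|Z_+|+|Z_-|),\\
\frac{d}{dt}|Z_-|&\le\lambda(\sigma-g)|Z_-|+E\,(|Z_+|+|Z_-|).
\end{aligned}
\end{equation}
The ratio $r=|Z_-|/|Z_+|$ then obeys
\begin{equation}
\dot r\le-\lambda g\,r+E(1+r)^2 .
\end{equation}
Start from a pure velocity perturbation, $\hat X=0$ and $\hat\theta=1$. Then $z_m(t_0)=\beta_n/(ns_m^{n-1})$, so $r(t_0)$ is finite and independent of $k$. Fix $L>r(t_0)$. Once $\lambda gL>E(1+L)^2$, the ratio cannot reach $L$, and the first inequality in (\ref{cone}) yields
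\begin{equation}\label{lower}
\frac{d}{dt}\ln|Z_+|\ge\lambda\sigma-E(1+L).
\end{equation}
Together, (\ref{norms}), (\ref{upper}) and (\ref{lower}) prove the following.

\medskip
\noindent{\bf Result 1.} {\it On an interval where $\beta_n$ has no zeros (any interval if $n=\infty$), a finite law is well posed if and only if one of the following holds:
\begin{itemize}
\item[(i)] $n=1$ and $\beta_1<0$;
\item[(ii)] $n=2$ and $c_s^2\equiv-\beta_2>0$;
\item[(iii)] $n=\infty$.
\end{itemize}
In every other case $\kappa>0$ and}
\begin{equation}\label{exponent}
\ln{\cal A}(k)=\kappa\,k^{2/n}\int_{t_0}^{t_1}\Big|\frac{\beta_n}{a^2}\Big|^{1/n}dt+O(\ln k).
\end{equation}

In case (i) the total fluid has a positive bulk viscosity. In case (ii) it carries sound waves. In case (iii) its pressure ignores its motion, as for cold matter with the clock law (\ref{clock}). For $3\le n<\infty$ neither sign of $\beta_n$ is admissible. The growth is not confined to hidden variables: for the data used above, (\ref{lin}) gives $|\hat X|\le C\max|\hat\theta|$, so it appears in the velocity field.

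As an application, take the rate law (\ref{rate}) with $p=0$. Then $\beta_1=0$, $\ell_0=(0,-1/\rho)$ and $b=(-\rho-\Gamma_\theta,\Gamma_\theta)^{\rm T}$. The first component of $\ell_1$ is $-\Gamma_\rho/\rho$. Hence
\begin{equation}\label{ratebeta}
c_s^2=\Gamma_\theta/\rho,\qquad\mbox{and}\qquad \beta_3=\Gamma_\rho\quad\mbox{if }\ \Gamma_\theta\equiv0 .
\end{equation}
If $\Gamma_\rho$ also vanishes along the background, all the $\ell_j$ are proportional to $(0,1)$ and $n=\infty$. Thus \emph{a rate $\Gamma(\rho,Q)$ acting on cold matter is well posed if and only if $\Gamma_\rho\equiv0$ along the background}. The cubic equation behind this instability is akin to that of the thermal instability of a gas \cite{field}.

For $\Gamma=\gamma\rho$ we have $n=3$, with $\kappa=1$ if $\gamma>0$ and $\kappa=1/2$ if $\gamma<0$. This contrasts with the algebraic law of Ref.~\cite{dw}, which is stable for one direction of the energy flow. To estimate the size of the effect, put $a\propto t^{2/3}$ and $t_0\ll t_1$ in the leading term of (\ref{exponent}). It becomes
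\begin{equation}
\frac65\,\kappa\Big(\frac{|\gamma|}{H}\Big)^{1/3}\Big(\frac{k}{aH}\Big)^{2/3},
\end{equation}
which is about $54\kappa$ for $|\gamma|=10^{-2}H$ and $k=3000\,aH$, that is, $k\approx1\,h/{\rm Mpc}$ today.

\subsection{Laws with arbitrary memory}

We now drop both analyticity and the finite number of variables. We assume only a smooth background and a linear response of each fluid element to its own past,
\begin{equation}\label{resp}
\hat P(t)=c_s^2(t)\,\hat\epsilon(t)+\int_{t_0}^tM(t,s)\,\hat\epsilon(s)\,ds+J(t).
\end{equation}
The functions $c_s^2$, $M$ and $J$ are continuous and independent of $k$. The term $J$ carries the initial state and the history before $t_0$. Every finite law with $\beta_1\equiv0$ has this form, with $c_s^2=-\beta_2$. To see it, solve (\ref{lin}) for $\hat X$, insert $\hat\theta=-\dot D/(a^3W)$ and integrate by parts.

Let $D(t,k)$ be the solution of (\ref{master}) and (\ref{resp}) with data $D(t_0)$, $\dot D(t_0)$ independent of $k$. It is the transfer function that multiplies the initial amplitude of each mode. With $N(t,s)=\int_s^taW\,dt'$, two integrations of (\ref{master}) give
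\begin{equation}
D(t)=D(t_0)+N(t,t_0)\frac{\dot D}{aW}\Big|_{t_0}+\int_{t_0}^tN(t,s)\Big(\frac{4\pi G}{a}D-k^2\frac{\hat P}{W}\Big)ds .
\end{equation}
We insert (\ref{resp}) and use $N(t,s)=a(s)W(s)(t-s)+O((t-s)^2)$. The result is
\begin{equation}\label{volt}
D(t)=d_0(t)+k^2d_1(t)+\int_{t_0}^t\big[K_0(t,s)-k^2K_1(t,s)\big]D(s)\,ds ,
\end{equation}
where $d_0$, $d_1$, $K_0$, $K_1$ are continuous and independent of $k$, and
\begin{equation}\label{kern}
K_0=O(t-s),\qquad K_1=\frac{c_s^2(s)}{a^2(s)}(t-s)+O\big((t-s)^2\big).
\end{equation}
The memory $M$ is integrated once more than the instantaneous term, so it enters only the remainder in $K_1$.

The iteration series of the Volterra equation (\ref{volt}) converges uniformly on bounded sets of complex $k$. Hence $D(t,k)$ is an even entire function of $k$. We claim that its exponential type is at most the sound horizon
\begin{equation}
r_s(t)=\int_{t_0}^t\frac{|c_s|}{a}\,dt' .
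\end{equation}
Given $\varepsilon>0$, choose a smooth $w$ with $|c_s|/a<w<|c_s|/a+\varepsilon$. Put $\mu(t)=\int_{t_0}^tw\,dt'$ and $q=\max|c_s^2|/(aw)^2<1$, and use the norm $\sup_te^{-|k|\mu(t)}|D(t)|$. In the variable $x=\mu(t)-\mu(s)$ we have $|ds|=dx/w(s)$ and $t-s=x/w(s)+O(x^2)$. By (\ref{kern}), the norm of the integral operator in (\ref{volt}) is at most
\begin{equation}
\int_0^\infty\big[Cx+|k|^2(qx+Cx^2)\big]e^{-|k|x}dx=q+O(1/|k|).
\end{equation}
For large $|k|$ this is below $(1+q)/2$. Therefore $|D(t,k)|\le C_\varepsilon(1+|k|^2)e^{|k|\mu(t)}$. Since $\mu(t)\le r_s(t)+\varepsilon(t-t_0)$ and $\varepsilon$ is arbitrary, the claim follows.

Bernstein's inequality (Theorem 11.1.2 of Ref.~\cite{boas}) states that an entire function $f$ of exponential type at most $\alpha$, with $|f|\le B$ on the real axis, satisfies $|f'|\le\alpha B$ there. The derivative is again of type at most $\alpha$, so $|f''|\le\alpha^2B$. As $D$ is even in $k$, Taylor's formula gives the next result.

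\medskip
\noindent{\bf Result 2.} {\it For any response of the form (\ref{resp}) and any $t$, either $D(t,k)$ is unbounded for real $k$, or}
\begin{equation}\label{bern}
|D(t,k)-D(t,0)|\le\frac12\,k^2r_s^2(t)\,\sup_{k'\in\mathbb R}|D(t,k')|\qquad\mbox{\it for all real }k .
\end{equation}

The memory kernel does not appear in this bound. Its constant is the one attained as $k\to0$ by $\cos(kr_s)$, the transfer function of an undamped sound wave. The idea of extracting bounds from causality and analyticity in $k$ has been used for transport coefficients in Ref.~\cite{heller}.

\subsection{Cold matter: comparison with GR}

Let $p=p(\rho)$, so that $\hat P=p'\hat\epsilon-(1+p')\hat Q$. We call the diffusion \emph{gradual} if $\hat Q$ has a response of the form (\ref{resp}) with no instantaneous term. For a finite law with $Q=Q(X)$ that term is $-Q_XF_\theta\,\hat\epsilon/W$. By (\ref{irr}), every irreversible law is gradual, and so is every rate $\Gamma(\rho,Q)$.

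For gradual diffusion $c_s^2=p'$, so $r_s$ is the ordinary sound horizon of the matter. Inequality (\ref{bern}) is then very restrictive. If $r_s=1$ kpc, a one per cent departure of $D(t,k)$ from $D(t,0)$ at $k=0.1\,{\rm Mpc}^{-1}$ forces $\sup_k|D(t,k)/D(t,0)|\ge2\times10^6$.

For cold matter $r_s=0$. If $D$ is bounded in $k$ at each time, it is independent of $k$ by (\ref{bern}). Then $\hat P$ and the left side of (\ref{master}) are both independent of $k$, which forces $\hat P=-\hat Q=0$. Equation (\ref{master}) reduces to that of a medium with no pressure perturbation, whose solution is known \cite{lsv}:
\begin{equation}\label{univ}
D=C_1\Big(a-H\int_{t_0}^ta\,dt'\Big)+C_2H,\qquad \Phi=-\frac{4\pi G}{k^2}\frac Da .
\end{equation}
It is verified directly with $\dot H=-4\pi GW$. If in addition $\dot Q=0$ in the background, then $\delta Q=\hat Q=0$. We have proved the following.

\medskip
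\noindent{\bf Result 3.} {\it For cold matter with gradual diffusion, either the transfer function is unbounded in $k$ at some time, or $\hat Q=0$ and the perturbation is given by (\ref{univ}), which depends only on the expansion history. In the second case, if the background has constant $Q$, the perturbation is a solution of linearized GR.}
\medskip

In particular, gradual diffusion cannot produce a bounded, scale-dependent suppression of the growth of cold matter. The condition $\hat Q=0$, usually adopted as an ansatz for interacting vacuum energy, is here a consequence of boundedness.

The hypothesis of gradual diffusion cannot be removed. The law (\ref{stealth}) has the $\Lambda$CDM background and, by (\ref{ratebeta}), is well posed with $c_s=c_0$. Start it from the growing mode of GR with $\hat Q(t_0)=0$. Then $y_0(t_0)=0$, so $Z(t_0)$ is bounded in $k$, and (\ref{upper}) shows that $D$ stays bounded. However,
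\begin{equation}
\dot{\hat Q}=c_0^2\rho\Big(\hat\theta-\frac{3H}{2\epsilon}\hat\epsilon\Big)
\end{equation}
is non-zero at $t_0$, because $\hat\theta$ and $\hat\epsilon$ have opposite signs in the growing mode. This covariant model agrees with GR in the background and differs from it in the gauge invariant quantity $\hat Q$.

\subsection{Introducing other matter components}

Let us add conserved fluids with analytic barotropic equations of state. Each has $W_I>0$ and a sound speed $c_I$ that is either identically zero or positive. Hats now refer to the rest frame of each fluid. Equation (\ref{lin}) is unchanged. For every fluid, including the diffusing one, the conservation laws and the Raychaudhuri equation give
\begin{gather}
\dot{\hat\epsilon}_I+3H\hat\epsilon_I=-W_I\hat\theta_I,\qquad \dot v_I=\Phi+\hat P_I/W_I,\\
\dot{\hat\theta}_I+2H\hat\theta_I=\Big(\frac{k^2}{a^2}-3\dot H\Big)\frac{\hat P_I}{W_I}
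-4\pi G\sum_{I'}\Big[\hat\epsilon_{I'}+3\hat P_{I'}+(\dot\epsilon_{I'}+3\dot P_{I'})(v_{I'}-v_I)\Big].
\end{gather}
The potential $\Phi$ drops out of the equations for the differences $v_I-v$.

For each new fluid, append $\hat\theta_I$ and $v_I-v$ to $Z$, as part of $Z_-$. Append also $\hat\epsilon_I$ if $c_I=0$, or $kc_I\hat\epsilon_I/(aW_I)$ if $c_I>0$. The new terms of order $k$ are antisymmetric and do not change the norm. All other new terms are $O(|Z|)$. Thus (\ref{upper}) and (\ref{cone}) still hold, and for $n=\infty$ the same energy estimate applies with a prescribed source. As initial data we take $\hat X=0$, $\hat\epsilon_I=0$ and all velocities equal, with $\hat\theta_I=k^2v/a^2=1$. Then $r(t_0)$ is again independent of $k$. Hence Result 1 holds in the presence of baryons and of a radiation fluid.

If the new fluids are pressureless and start with $v_I=v$, their variables obey linear equations independent of $k$, with sources $\hat\epsilon$ and $\hat P$. Eliminating them changes only $d_0$ and $K_0$ in (\ref{volt}), and preserves (\ref{kern}). Results 2 and 3 therefore hold with conserved cold baryons. When $\hat P=0$ all components move together, and (\ref{univ}) applies to the total density.

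\section{An extension to the unimodular Brans-Dicke theory}

The unimodular Brans-Dicke (UBD) theory \cite{ubd} consists of the trace-free part of the Brans-Dicke (BD) equations, together with $2\omega\Box\phi=\omega\phi_{;\rho}\phi^{;\rho}/\phi-\phi R$. We take $\phi>0$ and $\omega\neq-3/2$. Defining $Q$ through the missing trace, and using that trace in the scalar equation, we obtain
\begin{eqnarray}
\phi G_{\mu\nu}&=&8\pi(T_{\mu\nu}+Qg_{\mu\nu})+\frac\omega\phi\Big(\phi_{;\mu}\phi_{;\nu}-\frac12g_{\mu\nu}\phi_{;\rho}\phi^{;\rho}\Big)+\phi_{;\mu\nu}-g_{\mu\nu}\Box\phi,\label{bd1}\\
(3+2\omega)\Box\phi&=&8\pi(\epsilon-3P).\label{bd2}
\end{eqnarray}
These are the BD equations for the total fluid, which is therefore conserved.

In vacuum this makes $Q$ constant, so the perturbations are those of BD with a cosmological constant. In particular $\Box\phi$ is constant. Under the conditions $h_{0\mu}=h_{kk}=0$ of Refs.~\cite{afv,ubd}, every mode with $k\ne0$ must then satisfy
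\begin{equation}\label{wave}
\delta\ddot\phi+3H\delta\dot\phi+\frac{k^2}{a^2}\delta\phi=0 .
\end{equation}
The energy ${\cal E}=|\delta\dot\phi|^2+k^2|\delta\phi|^2/a^2$ obeys $\dot{\cal E}\le6|H|{\cal E}$, uniformly in $k$. The instability reported for $-1/2<\omega<3/2$ was derived from only two of the perturbed equations. Its modes grow exponentially with $k$, so they violate (\ref{wave}) and are not solutions of UBD.

Now let matter be present, obeying a finite law with $\beta_1\equiv0$. Equations (\ref{id}) and (\ref{lin}) remain valid, since they need only the conservation of the total fluid. Put
\begin{equation}
\psi=\ln\phi,\qquad \chi=u^\mu\partial_\mu\psi,\qquad \vartheta=\theta+\chi .
\end{equation}
To first order, (\ref{bd1}) and the decomposition of $\Box\phi$ along the flow give
\begin{eqnarray}
R_{\mu\nu}u^\mu u^\nu&=&u^\mu\partial_\mu\chi+(1+\omega)\chi^2+\frac{4\pi}{\phi}(\epsilon+3P)+\frac{\Box\phi}{2\phi},\\
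\frac{\Box\phi}{\phi}&=&u^\mu\partial_\mu\chi+\chi^2+\theta\chi+\frac{k^2}{a^2}\hat\psi .
\end{eqnarray}
To the same order the Raychaudhuri equation is $u^\mu\partial_\mu\theta+\theta^2/3=k^2x_0/a^2-R_{\mu\nu}u^\mu u^\nu$. Using (\ref{bd2}) and (\ref{id}), we find
\begin{equation}\label{bdlin}
\dot{\hat\vartheta}=\frac{k^2}{a^2}x_0+\dots,\qquad
\dot{\hat\chi}=-\frac{k^2}{a^2}\hat\psi+\dots,\qquad
\dot{\hat\psi}=\hat\chi-\dot\psi\,x_0 .
\end{equation}
The omitted terms are linear in $(\hat X,\hat\vartheta,\hat\psi,\hat\chi)$, with coefficients independent of $k$. These variables can be chosen freely at $t_0$, because for $k\neq0$ the two constraints only fix the curvature and the shear of the initial slice. We now let ${\cal A}(k)$ refer to them.

Replace $\hat\theta$ by $\hat\vartheta$ in the definition of $x_{n-1}$, and put $Y=(k\hat\psi/a,\hat\chi)$. Apart from terms $O(|Y|)$, the only change in the equations for the $y_j$ is
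\begin{equation}
\dot y_{n-2}=\lambda y_{n-1}-\lambda\beta_n\hat\chi .
\end{equation}
In the equations for $Y$, the terms of order $k|Y|$ are antisymmetric. Also $k|x_0|=\lambda^{1-n/2}|y_0|\le|y_0|$, since $n\ge2$. Hence
\begin{equation}
\dot z_m=\lambda s_mz_m+O(|Z|+\lambda|Y|),\qquad \frac{d}{dt}|Y|\le C(|Y|+|Z|).
\end{equation}

If $\kappa>0$, append $\lambda^{1/2}Y$ to $Z_-$ and take $Y(t_0)=0$. Then (\ref{cone}) holds with $E=C\lambda^{1/2}$, and the exponent in (\ref{upper}) acquires an error $O(\lambda^{1/2})$. The condition $\lambda gL>E(1+L)^2$ is still met for large $k$, so (\ref{lower}) follows as before.

If $n=2$ and $0<c_s^2\neq1$, the terms of order $k$ act on $(y_0,y_1,Y)$ through a block triangular matrix. Its eigenvalues $\pm ic_s/a$ and $\pm i/a$ are distinct and imaginary. A smooth diagonalization then bounds $(Z,Y)$ uniformly in $k$. If $n=\infty$, $x_0$ is again a prescribed source, and the energy estimate for $(\hat X,\hat\vartheta,Y)$ gives a polynomial bound.

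\medskip
\noindent{\bf Result 4.} {\it In UBD with any $\omega\ne-3/2$, consider a finite law with $\beta_1\equiv0$ and $c_s^2\neq1$ throughout the interval. Then Result 1 holds, with the error in (\ref{exponent}) replaced by $O(k^{1/n})$.}
\medskip

The parameter $\omega$ thus affects the leading growth exponent only through the background.

\section{Conclusions}

Whether cosmological perturbations separate UG from GR is decided by the diffusion law. The unimodular condition plays no part in it. Among finite laws, the well-posed ones act as a bulk viscosity, as a pressure, or as a clock. All others amplify small scales as $\exp(Ck^{2/n})$, with $n$ and $C$ given by (\ref{beta}), (\ref{kappa}) and (\ref{exponent}). This excludes a local rate proportional to the density of cold matter, in either direction. Conserved fluids and a Brans-Dicke field do not remove the instability.

For cold matter with gradual diffusion, including every irreversible law and any continuous memory kernel, a bounded transfer function must be the scale-independent solution (\ref{univ}). This provides a test with no free function once $H(t)$ is measured. It also shows that such a model cannot have the $\Lambda$CDM background and different, bounded perturbations. For that, the cosmological term must respond instantly to compression, and the law (\ref{stealth}) is an explicit example.

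Our analysis is linear and concerns perfect fluids. It does not cover laws containing spatial gradients of the state variables. Result 1 does not decide whether a law of type (i) or (ii) remains well posed across an isolated zero of $\beta_n$. Results 2 and 3 neglect radiation and do not include the Brans-Dicke field, so they apply to the late universe of UG.

\end{document}
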